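\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reach}{reach}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\DC}{\mathcal{K}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Exponentially many deep local minima of integral Menger curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

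\begin{document}

\begin{abstract}
  For $p>m(m+2)$ the integral Menger curvature $\E_p$ has a minimizer in every
  isotopy class of closed $m$-dimensional submanifolds of $\R^n$ of unit
  measure. We show that in general this minimizer cannot be found by
  decreasing the energy. If $m\ge5$, then every isotopy class, including that
  of the round sphere, contains at least $\exp(cE^{m/(p-m(m+1))})$ local
  minimizers of energy at most $E$, for large $E$. The barriers between them
  exceed any prescribed computable function of $E$. The same holds for
  unknotted surfaces of a fixed large genus in $\R^4$ and for certain
  hypersurfaces in $\R^4$ and $\R^5$.
\end{abstract}

\maketitle

\section{Introduction}

A geometric curvature energy is meant to single out a best shape in each
isotopy class. Ideally it would also lead to that shape: one starts from an
entangled submanifold, lets the energy decrease, and self-avoidance keeps the
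isotopy class fixed on the way. This can work only if the descent is not
trapped in a local minimum. In this paper we show that integral Menger
curvature has very many such traps, and that they are extremely deep.

For an $m$-dimensional submanifold $\Sigma\subseteq\R^n$ let
\[
  \E_p(\Sigma)=\int_{\Sigma^{m+2}}\DC(x_0,\ldots,x_{m+1})^p\
  d\HM^m_{x_0}\cdots d\HM^m_{x_{m+1}}\,,
\]
where $\DC$ is the discrete curvature of Definition~\ref{def:dc}.
Kolasi\'nski and Szuma\'nska~\cite{KS} proved that
$\alpha_0=1-\frac{m(m+1)}p$ is the optimal H\"older exponent above which
compact $C^{1,\alpha}$ manifolds have finite energy. We always assume that
$p>m(m+2)$ and we set
\[
  q=p-m(m+2)\,,\qquad \kappa=\frac{m}{\alpha_0p}=\frac{m}{m+q}\,.
\]
Let $\Sp$ be the space of closed, connected, $m$-dimensional $C^1$
submanifolds of $\R^n$ with $\HM^m(\Sigma)=1$, equipped with the Hausdorff
distance, and let $\Sp_E=\{\Sigma\in\Sp:\E_p(\Sigma)\le E\}$. Local minimizers
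are understood in $\Sp$, so they are local minimizers in the $C^1$ topology as
well.

\begin{thm*}
  Let $\Sigma_0$ be one of the following manifolds:
  \begin{itemize}
  \item any closed connected submanifold of $\R^n$ of dimension $m\ge5$;
  \item an unknotted orientable surface in $\R^4$ of genus $g\ge g_0$, where
    $g_0$ is an absolute constant;
  \item one of the two hypersurfaces, in $\R^4$ and in $\R^5$, associated with
    such a surface in~\S\ref{sec:low}.
  \end{itemize}
  Then there is $c>0$ with the following property. For every computable
  function $f:\N\to\N$ and every sufficiently large integer $E$, the set
  $\Sp_E$ contains at least $\exp(cE^{\kappa})$ local minimizers of $\E_p$
  which are ambient isotopic to $\Sigma_0$, and no two of which lie in the
  same connected component of $\Sp_{f(E)}$. Moreover, no two of them are
  related by an $f(E)$-bi-Lipschitz homeomorphism of $\R^n$.
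\end{thm*}

For instance, $\R^6$ contains unknotted $5$-spheres of energy at most $E$ which
cannot be made round without raising the energy above a tower of exponentials
of height $E$. In particular no gradient flow of $\E_p$ untangles all unknotted
spheres. The number $\exp(cE^\kappa)$ is not far from the truth: a family as
in the theorem, with $f\ge2$, has at most $\exp(CE^{m/q})$ members, and only a
bounded number of them minimize $\E_p$ in their isotopy class
(Remark~\ref{rem:upper}). When $\E_p$ is replaced by the reciprocal of the
reach, our lower and upper bounds have the same order
(Remark~\ref{rem:reach}).

The regularity of sets of finite energy is well understood;
see~\cite{SSvdM,Kol,KS} and the characterization by Blatt and
Kolasi\'nski~\cite{BK}. Kolasi\'nski, Strzelecki and von der Mosel~\cite{KSvdM}
proved that sublevel sets are compact and meet finitely many isotopy classes,
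and deduced the existence of global minimizers. Sharp lower bounds for
energies of this kind are the subject of the recent papers~\cite{DS,DvdM}. We
know of no earlier example of a local minimizer of $\E_p$ which is not a global
one in its class.

The principle that an undecidable recognition problem forces deep local minima
is due to Nabutovsky~\cite{Nab1}, who applied it to thick hyperspheres of
dimension at least five; see also~\cite{NW} for knots of codimension two.
Lishak and Nabutovsky obtained barriers larger than any fixed tower of
exponentials for thick $4$-spheres in $\R^5$~\cite{LN1} and for trivial
$2$-knots~\cite{LN2}. Exponential lower bounds of a similar nature are known
for spaces of triangulations~\cite{Nab2}. We follow this principle, and we use
the classical ideas of Novikov (homology spheres) and of Markov (a fixed number
of extra handles). Our main new ingredient is an encoding of the halting
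problem by chains of finitely many smooth blocks, whose length is \emph{linear}
in the length of the input. The estimate of $\DC$ from~\cite{KS} shows that the
energy of a chain is linear in its length, and this produces the exponent
$\kappa$. A diagonal argument then places exponentially many chains in
different components of a sublevel set.

We do not settle the problem for curves or surfaces in $\R^3$, where it goes
back to Freedman, He and Wang~\cite{FHW}. Unknottedness of curves is decidable,
so our method does not apply to them. Round spheres of dimension $2$, $3$ and
$4$ are not covered either.

\begin{rem}
  The letters $c$ and $C$ stand for positive constants which may vary between
  occurrences. They depend on $m$, $n$, $p$ and on the blocks, but never on $f$
  or on a Turing machine, unless this is shown by a subscript.
\end{rem}

\section{Preliminaries}

We write $d_H$ for the Hausdorff distance and $\Ball(x,r)$ for a ball in
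$\R^n$. Isotopy always means ambient isotopy. Two subsets of $\R^n$ are
\emph{$\Lambda$-equivalent} if one is the image of the other under a
$\Lambda$-bi-Lipschitz homeomorphism of $\R^n$. The length of a word $w$ is
$|w|$, and $\ncl{z}$ is the normal closure of an element $z$ of a group.

\begin{defin}\label{def:dc}
  The \emph{discrete curvature} of a tuple $T=(x_0,\ldots,x_{m+1})$ is
  \[
    \DC(T)=\frac{\HM^{m+1}(\conv T)}{\diam(T)^{m+2}}\,.
  \]
\end{defin}

It follows that
\begin{equation}\label{eq:scale}
  \E_p(\lambda\Sigma)=\lambda^{-q}\E_p(\Sigma)\qquad\text{for }\lambda>0\,.
\end{equation}
Let $\beta(x,r)=r^{-1}\inf_H\sup_{y\in\Sigma\cap\Ball(x,r)}\dist(y,x+H)$, with
the infimum over linear $m$-planes, be the Jones number of $\Sigma$. By
\cite[Lemma~4.3]{KS}, each tuple $T\in\Sigma^{m+2}$ of diameter $d$ satisfies
\begin{equation}\label{eq:KS}
  \DC(T)\le C\,\frac{\beta(x_0,d)}{d}\,.
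\end{equation}

The next statement collects consequences of the Regularity Theorem and of the
compactness and isotopy theorems of~\cite{KSvdM}.

\begin{thm}\label{thm:KSvdM}
  There are $\rho,c>0$, depending only on $m,n,p$, such that the following
  holds for closed $m$-dimensional $C^1$ submanifolds of $\R^n$ with
  $\E_p\le1$.
  \begin{enumerate}
  \item[(i)] $\HM^m(\Sigma\cap\Ball(x,r))\ge cr^m$ for $x\in\Sigma$ and
    $r\le\rho$.
  \item[(ii)] If $d_H(\Sigma,\Sigma')<\rho$, then $\Sigma$ and $\Sigma'$ are
    isotopic and $2$-equivalent.
  \item[(iii)] A sequence of such manifolds lying in a fixed ball has a
    subsequence which converges to such a manifold, in $d_H$ and locally as
    $C^1$ graphs. Along it $\HM^m$ is continuous and $\E_p$ is lower
    semicontinuous.
  \end{enumerate}
\end{thm}

By~\eqref{eq:scale} the same is true for manifolds with $\E_p\le K$ once $\rho$
is replaced by $\rho_K=\rho K^{-1/q}$.

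Now we describe our chains. Points of $\R^n$ are written as
$(x,t)\in\R^{n-1}\times\R$, and $e=(0,1)$.

\begin{defin}\label{def:block}
  Let $\Al$ be a finite alphabet and $Z\subseteq\R^{n-1}$ a closed smooth
  manifold of dimension $m-1$. Let $L\subseteq\{t\le0\}$, $R\subseteq\{t\ge0\}$
  and $B_a\subseteq\{0\le t\le1\}$, $a\in\Al$, be compact smooth $m$-manifolds,
  called \emph{blocks}. We assume that each block coincides with $Z\times\R$
  near the boundary of its half-space or slab, and has no other boundary. For a
  word $w=a_1\ldots a_\ell$ put
  \[
    \Sigma_w=L\cup\bigcup_{i=1}^{\ell}\big(B_{a_i}+(i-1)e\big)\cup(R+\ell e)\,.
  \]
  If all these closed manifolds are connected, we call $(\Sigma_w)$ a
  \emph{block family}.
\end{defin}

Below, $\pi(\Sigma)$ denotes either $\pi_1(\Sigma)$ or the fundamental group of
the unbounded component of $\R^n\setminus\Sigma$. The choice is made once for
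each family.

\begin{defin}\label{def:univ}
  A block family is \emph{universal for $\Sigma_0$} if some algorithm assigns
  to each Turing machine $M$ and each binary string $u$ a word $w=w(M,u)$ such
  that
  \begin{enumerate}
  \item[(U1)] $|w|\le C_0|u|+C_M$, where $C_0$ does not depend on $M$;
  \item[(U2)] if $M$ halts on $u$, then $\Sigma_w$ is isotopic to $\Sigma_0$;
  \item[(U3)] if $M$ does not halt on $u$, then
    $\pi(\Sigma_w)\not\cong\pi(\Sigma_0)$.
  \end{enumerate}
\end{defin}

The main theorem is the combination of Theorems~\ref{thm:count},
\ref{thm:high} and~\ref{thm:low}.

\section{Every well contains a local minimizer}

Fix an integer $K\ge1$. We say that $\Sigma,\Sigma'\in\Sp_K$ are
\emph{neighbours} if $d_H(\Sigma,\Sigma'+v)<\rho_K$ for some $v\in\R^n$. The
classes of the equivalence relation generated by this are called
\emph{$K$-wells}. They are open in $\Sp_K$, so each is a union of connected
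components of $\Sp_K$.

\begin{prop}\label{prop:well}
  There is an integer $A=A(m,n,p)$ such that any two members of a $K$-well are
  isotopic and $\Lambda_K$-equivalent, where $\Lambda_K=2^{2^{AK^A}}$. The
  energy $\E_p$ attains its minimum on each $K$-well, and every point of
  minimum is a local minimizer in $\Sp$.
\end{prop}

\begin{proof}
  Divide $\R^n$ into a grid of closed cubes of diameter $\rho_K/2$. Translate
  each $\Sigma\in\Sp_K$ so that it passes through the origin, and let its
  \emph{pattern} be the set of cubes which it meets. By
  Theorem~\ref{thm:KSvdM}(i) a pattern has at most $C\rho_K^{-m}=CK^{m/q}$
  cubes. Their union is connected and contains the origin. In a graph of
  bounded degree there are at most $C^N$ connected sets of at most $N$ vertices
  containing a given vertex. Hence
  \begin{equation}\label{eq:patterns}
    \text{the number of patterns is at most }\exp(CK^{m/q})\,.
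  \end{equation}
  Manifolds with the same pattern are neighbours. In a shortest chain of
  neighbours between two members of a well, each pattern therefore occurs at
  most twice. The chain has at most $2^{AK^A}$ steps, and the first assertion
  follows from Theorem~\ref{thm:KSvdM}(ii).

  Take a minimizing sequence in a well, translated to pass through the origin.
  It lies in a fixed ball, because patterns are connected and of bounded size.
  By Theorem~\ref{thm:KSvdM}(iii) a subsequence converges to some
  $\Sigma\in\Sp_K$. The limit is a neighbour of late terms, so it belongs to
  the well and minimizes $\E_p$ there.

  Finally, let $\Sigma$ be any point of minimum, and let $\Sigma'\in\Sp$
  satisfy $d_H(\Sigma,\Sigma')<\rho_K$. Then either $\E_p(\Sigma')>K$ or
  $\Sigma'$ lies in the same well. In both cases
  $\E_p(\Sigma')\ge\E_p(\Sigma)$.
\end{proof}

\begin{rem}\label{rem:upper}
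  By~\eqref{eq:patterns}, a subset of $\Sp_E$ in which no two manifolds are
  $2$-equivalent has at most $\exp(CE^{m/q})$ members. Applying this at the
  level of the minimal energy of an isotopy class, we see that such a subset
  contains a bounded number of global minimizers of that class.
\end{rem}

\section{Universal families give exponentially many deep minima}

\begin{thm}\label{thm:count}
  If there is a block family universal for $\Sigma_0$, then the conclusion of
  the main theorem holds for $\Sigma_0$.
\end{thm}

We fix such a family. There are finitely many blocks and they are cylindrical
near their ends, so all the manifolds $\Sigma_w$ have reach at least some
$r_0>0$. In particular they are graphs with uniform $C^2$ bounds in balls of a
uniform radius. Let $\widetilde\Sigma_w$ be the dilate of $\Sigma_w$ of measure
one.

\begin{lem}\label{lem:energy}
  We have $\E_p(\widetilde\Sigma_w)\le C_1(|w|+1)^{1/\kappa}$ for all words $w$.
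\end{lem}

\begin{proof}
  On $\Sigma_w$ we have $\beta(x,d)\le C\min(d,1)$, so~\eqref{eq:KS} gives
  $\DC(T)\le C\min(1,1/\diam T)$. A ball of radius $r\ge1$ meets at most $Cr$
  blocks, whence $\HM^m(\Sigma_w\cap\Ball(x,r))\le Cr$. Fixing $x_0$ and
  sorting the tuples by their diameter, we obtain
  \[
    \E_p(\Sigma_w)\le C\,\HM^m(\Sigma_w)\sum_{j=0}^\infty2^{j(m+1)}2^{-jp}
    \le C\,\HM^m(\Sigma_w)\,.
  \]
  By~\eqref{eq:scale},
  $\E_p(\widetilde\Sigma_w)\le C\,\HM^m(\Sigma_w)^{1+q/m}$. Here
  $1+q/m=1/\kappa$, and $\HM^m(\Sigma_w)$ is comparable to $|w|+1$.
\end{proof}

Next we replace the manifolds by objects which an algorithm can handle.

\begin{lem}\label{lem:pl}
  There is an algorithm which computes from $w$ a compact polyhedron $Y_w$ with
  rational vertices that is $2$-equivalent to $\Sigma_w$.
\end{lem}

\begin{proof}
  Take a smooth triangulation of $Z$ and extend it to each block. Given
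  $\varepsilon>0$, pass to the secant approximation on a sufficiently fine
  subdivision which is the same on all copies of $Z$; see
  \cite[\S\S9--10]{Mun}. Then move the vertices slightly to rational points,
  again in the same way on all copies of $Z$. On each block we get a map
  $\sigma$ onto a rational polyhedron such that $\sigma-\mathrm{id}$ and its
  derivative on each simplex have norm at most $\varepsilon$.

  These maps fit together to a map $\sigma_w$ on $\Sigma_w$, and we let $Y_w$ be
  its image. The finitely many polyhedral blocks are stored in the algorithm,
  which only has to translate them. Points of $\Sigma_w$ at distance $d<r_0$
  are joined in $\Sigma_w$ by a path of length at most $2d$. Thus
  $\sigma_w-\mathrm{id}$ is Lipschitz with constant
  $\max(2\varepsilon,2\varepsilon/r_0)$, which is at most $\frac12$ for small
  $\varepsilon$. By Kirszbraun's theorem it has a $\frac12$-Lipschitz extension
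  $h:\R^n\to\R^n$. Then $\mathrm{id}+h$ is the required homeomorphism.
\end{proof}

\begin{lem}\label{lem:test}
  There is an algorithm which, given words $w,w'$ and an integer $\Lambda\ge1$,
  always stops and gives one of the following two answers, the given answer
  being true:
  \begin{enumerate}
  \item[(I)] the groups $\pi(\Sigma_w)$ and $\pi(\Sigma_{w'})$ are isomorphic;
  \item[(II)] the polyhedra $Y_w$ and $Y_{w'}$ are not $\Lambda$-equivalent.
  \end{enumerate}
\end{lem}

\begin{proof}
  At least one of the statements is true, since $\pi$ is preserved by
  homeomorphisms of $\R^n$. For each statement we describe a search which ends
  exactly when it is true. The algorithm runs both searches in parallel.

  Triangulating $Y=Y_w$, $Y'=Y_{w'}$ and a large cube around them, we compute
  finite presentations of both groups. They are isomorphic if and only if the
  presentations are related by Tietze transformations, and we search through
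  all finite sequences of these.

  For (II), choose an integer $r$ with $Y\cup Y'\subseteq\Ball(0,r)$. For
  $k\in\N$ call a map $j:k^{-1}\Z^n\cap[-k,k]^n\to k^{-1}\Z^n$
  \emph{admissible} if $|j(0)|\le(\Lambda+1)r+n$ and, for all $x,y$ in its
  domain,
  \begin{gather*}
    \Lambda^{-1}|x-y|-\tfrac nk\le|j(x)-j(y)|\le\Lambda|x-y|+\tfrac nk\,,\\
    \Lambda^{-1}\dist(x,Y)-\tfrac nk\le\dist(j(x),Y')
    \le\Lambda\dist(x,Y)+\tfrac nk\,.
  \end{gather*}
  For each $k$ there are finitely many candidates, and each is checked by
  comparing algebraic numbers. We search for a $k$ with no admissible map.

  If $Y$ and $Y'$ are $\Lambda$-equivalent, rounding the values of the
  homeomorphism gives admissible maps for all $k$. Conversely, if they exist
  for all $k$, the Arzel\`a--Ascoli argument yields a $\Lambda$-bi-Lipschitz
  map $J:\R^n\to\R^n$ such that $J(x)\in Y'$ exactly when $x\in Y$. Its image is
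  closed, and it is open by invariance of domain. So $J$ is a homeomorphism and
  $J(Y)=Y'$.
\end{proof}

\begin{lem}\label{lem:diag}
  Let $\Lambda:\N\to\N$ be computable. There is a Turing machine $M$ which
  halts on every input and has the following property: for every $\ell\ge1$, no
  two of the $2^\ell$ polyhedra $Y_{w(M,u)}$ with $|u|=\ell$ are
  $\Lambda(\ell)$-equivalent.
\end{lem}

\begin{proof}
  Consider the following procedure with input $(M,u)$. Put $\ell=|u|$. For each
  pair of distinct strings $u',u''$ of length $\ell$ apply
  Lemma~\ref{lem:test} to $w(M,u')$, $w(M,u'')$ and $\Lambda(\ell)$. If all
  answers are~(II), halt. Otherwise let $(u',u'')$ be the lexicographically
  first pair with answer~(I); halt if $u=u'$ and run forever if $u\ne u'$.

  By Kleene's recursion theorem there is a machine $M$ which halts on $u$ if
  and only if the procedure halts on $(M,u)$. Suppose that for this $M$ and some
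  $\ell$ the answer~(I) occurs, and let $(u',u'')$ be the first such pair. Then
  $M$ halts on $u'$ but not on $u''$. By (U2) and (U3) the two groups are not
  isomorphic, which contradicts~(I). Hence all answers are~(II), and $M$ halts
  on every input.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
  We may assume that $f$ is nondecreasing and $f(k)\ge k$. Let $D$ be a large
  integer, depending only on $p$ and on the family, and set
  \[
    K(\ell)=f\big((\ell+2)^D\big)\,,\qquad
    \Lambda(\ell)=D\,\ell\,K(\ell)\,\Lambda_{K(\ell)}^2\,.
  \]
  Let $M$ be given by Lemma~\ref{lem:diag} for this computable function. Given
  a large $E$, let $\ell$ be the largest integer with
  $C_1((C_0+1)\ell)^{1/\kappa}\le E$. Then $\ell\ge cE^\kappa$ and
  $E\le(\ell+2)^D$, so $K=K(\ell)\ge f(E)\ge E$.

  By (U1), once $E$ is large, the $2^\ell$ words $w=w(M,u)$ with $|u|=\ell$
  satisfy $|w|+1\le(C_0+1)\ell$. The manifolds $\widetilde\Sigma_w$ lie in
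  $\Sp_E$ by Lemma~\ref{lem:energy}, and they are isotopic to $\Sigma_0$
  by~(U2). Let $\Sigma_w^*$ minimize $\E_p$ in the $K$-well of
  $\widetilde\Sigma_w$. By Proposition~\ref{prop:well} it is a local minimizer,
  it belongs to $\Sp_E$, and it is isotopic to $\Sigma_0$.

  Let $w,w'$ come from different strings. Suppose that $\Sigma^*_w$ and
  $\Sigma^*_{w'}$ lie in one component of $\Sp_{f(E)}$, hence in one $K$-well,
  or that they are $f(E)$-equivalent. In both cases $\widetilde\Sigma_w$ and
  $\widetilde\Sigma_{w'}$ are $K\Lambda_K^2$-equivalent. The two dilation
  factors differ by a factor of at most $C\ell$, so $Y_w$ and $Y_{w'}$ are
  $4C\ell K\Lambda_K^2$-equivalent. For $D\ge4C$ this contradicts the choice
  of~$M$. Thus the $2^\ell$ manifolds $\Sigma^*_w$ have all the required
  properties.
\end{proof}

\begin{rem}\label{rem:reach}
  The proof also applies to $1/\reach$ in place of $\E_p$, with $q=1$.
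  Manifolds of reach at least one are covered by uniform $C^{1,1}$ graph
  patches, so the compactness and isotopy theorems of~\cite{KSvdM} apply to
  them, and reach is upper semicontinuous \cite[4.13]{Fed}. This gives
  Theorem~\ref{thm:KSvdM}. Lemma~\ref{lem:energy} holds with $\kappa=m$,
  because $1/\reach(\widetilde\Sigma_w)\le C(|w|+1)^{1/m}$. We obtain
  $\exp(cE^m)$ deep local minimizers, while Remark~\ref{rem:upper} allows at
  most $\exp(CE^m)$.
\end{rem}

\section{Construction of a group}

The purpose of this section is to put the halting problem into a single
relator, added to one fixed group with good homological properties.

\begin{prop}\label{prop:group}
  There exist a finitely presented group $P$ with $H_1(P)=H_2(P)=0$, elements
  $y,b\in P$, a finite alphabet $\Al=\{g_1^{\pm1},\ldots,g_k^{\pm1}\}$ of
  elements of $P$, and computable words $w(M,u)$ over $\Al$ satisfying
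  \textup{(U1)}, such that
  \begin{enumerate}
  \item[(a)] each of $y$, $b$ and $[y,b]$ normally generates $P$;
  \item[(b)] if $M$ halts on $u$, then $w(M,u)=1$ in $P$;
  \item[(c)] if $M$ does not halt on $u$, then $P/\ncl{y\,w(M,u)}\ne1$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Boone's construction \cite[Chapter~12]{Rot}, applied to a universal Turing
  machine, gives a finitely presented group $G_0$ and words $v(M,u)$ which are
  trivial in $G_0$ exactly when $M$ halts on $u$. The word $v(M,u)$ consists of
  a fixed number of letters and of copies of the initial tape or its inverse.
  That tape holds a code of $M$ followed by $u$, so (U1) is satisfied. Let
  $G=G_0*\langle x\rangle$ and $w(M,u)=[v(M,u),x]$. This word is trivial in $G$
  exactly when $M$ halts on $u$.

  We use the following form of the Adian--Rabin construction
  \cite[Lemma~3.6]{Mil}. Given a presentation of a group $H$ with generators
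  $x_1,\ldots,x_r$ and a word $y$, add generators $a,b,c$ and the relations
  \begin{gather*}
    a^{-1}ba=c^{-1}b^{-1}cbc\,,\qquad
    a^{-2}b^{-1}aba^2=c^{-2}b^{-1}cbc^2\,,\\
    a^{-3}[y,b]a^3=c^{-3}bc^3\,,\qquad
    a^{-(3+i)}x_iba^{3+i}=c^{-(3+i)}bc^{3+i}\quad(1\le i\le r)\,.
  \end{gather*}
  If $y\ne1$ in $H$, then $H$ embeds in the resulting group.

  Let $P_0$ be obtained in this way from $H=G*\langle y\rangle$ and its
  generator $y$. If we kill $[y,b]$, the relations kill successively $b$, $c$,
  $a$ and all $x_i$. So (a) holds in $P_0$, and $P_0$ is perfect. The group
  $P_0/\ncl{yw}$ is the result of the same construction for the group
  $H/\ncl{yw}\cong G$, in which $y=w^{-1}$. It is therefore nontrivial if
  $w\ne1$ in $G$.

  Let $P$ be the universal central extension of $P_0$ \cite[\S5]{MilK}. Then
  $H_1(P)=H_2(P)=0$, and $P$ is finitely presented because the kernel
  $H_2(P_0)$ is finitely generated. Choose lifts of $y$, $b$ and of the
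  generators $g_1,\ldots,g_k$ of $G$, and keep their names. Now (c) is clear.
  If the image of $z\in P$ normally generates $P_0$, then $P/\ncl z$ is both
  abelian and perfect, hence trivial; this gives~(a). If $M$ halts on $u$, then
  $v(M,u)$ is central in $P$, so its commutator with $x$ is trivial; this
  gives~(b).
\end{proof}

From now on $\Gamma=P\times\Z$, and $P$ is regarded as a subgroup of $\Gamma$.
We have $H_1(\Gamma)=\Z$ and $H_2(\Gamma)=0$. Moreover,
\begin{equation}\label{eq:weight}
  \text{if $z$ normally generates $P$, then $(z,1)$ normally generates $\Gamma$.}
\end{equation}
Indeed, $\Gamma/\ncl{(z,1)}$ is a quotient of $P$ in which $z$ is central, so it
is cyclic and perfect.

\section{Manifolds of dimension at least five}

\begin{thm}\label{thm:high}
  Let $m\ge5$. Every closed connected $m$-dimensional submanifold
  $\Sigma_0\subseteq\R^n$ admits a universal block family, with
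  $\pi(\Sigma)=\pi_1(\Sigma)$.
\end{thm}

We first construct a block family of homology spheres in $\R^{m+1}$. By
Kervaire's theorem~\cite{Ker}, a finitely presented group with $H_1=\Z$ and
$H_2=0$ which is normally generated by one element is the group of a smooth
knot $S^{m-2}\subseteq S^m$, provided $m\ge5$. By~\eqref{eq:weight} this applies
to $\Gamma$. Let $X$ be the exterior of such a knot. Placing infinity on the
knot, we view $X$ as a compact domain in $\R^m$. It has the homology of a
circle, $\pi_1(X)=\Gamma$, and $\pi_1(\partial X)=\Z$ is generated by a
meridian, which normally generates $\Gamma$.

Let $\gamma=(y,1)\in\Gamma$. Choose in the interior of $X$ a ball with $k+1$
thin $1$-handles, whose cores represent $\gamma,g_1,\ldots,g_k$, and call it
$V$. Then $\pi_1(V)$ is free on these generators, the base point being the
centre of the ball.

\begin{lem}\label{lem:slide}
  For each $a\in\Al$ there is an isotopy $\phi^a_t$ of $\R^m$, $t\in[0,1]$,
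  stationary near $t=0$ and $t=1$ and fixing the base point, such that
  $\phi_0^a=\mathrm{id}$, $\phi_1^a(V)=V$, and $(\phi^a_1)^{-1}$ acts on
  $\pi_1(V)$ by $\gamma\mapsto\gamma a$, $g_i\mapsto g_i$.
\end{lem}

\begin{proof}
  Let $V'$ be $V$ without the handle $\gamma$. Slide the terminal foot of this
  handle over $\partial V'$ along a loop representing $a^{-1}$. The new core and
  the old one are arcs with the same endpoints in the complement of $V'$. This
  complement is simply connected and has dimension at least four, so the arcs
  are isotopic. Hence the handle can be moved back to its old position while
  $V'$ stays in place. The isotopy extension theorem gives $\phi^a_t$.
\end{proof}

For $w=a_1\ldots a_\ell$ let $N_w\subseteq\R^m\times\R$ be the union of the
following pieces, with corners rounded in a fixed way:
\begin{itemize}
\item the set $(X\times[-2,-1])\cup(V\times[-1,0])$;
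\item the traces $\{(\phi_t^{a_i}(x),\,i-1+t):x\in V,\ t\in[0,1]\}$ for
  $i=1,\ldots,\ell$;
\item the set $V\times[\ell,\ell+1]$ together with a $2$-handle in
  $\{t\ge\ell+1\}$, attached along a fixed circle in $V$ which represents
  $\gamma$.
\end{itemize}
The $2$-handle exists because a circle in $\R^m$ bounds a disc in the half-space
above it. The boundaries $\partial N_w$ have the form required in
Definition~\ref{def:block}, with $Z=\partial V$.

\begin{lem}\label{lem:ball}
  Each $\partial N_w$ is connected. If $w=1$ in $P$, then $N_w$ is
  diffeomorphic to a ball. If $P/\ncl{yw}\ne1$, then
  $\pi_1(\partial N_w)\ne1$.
\end{lem}

\begin{proof}
  The part of $N_w$ between $t=-1$ and $t=\ell+1$ is a collar on $V$. When the
  attaching circle is pushed down through it, Lemma~\ref{lem:slide} changes its
  class successively to $\gamma a_\ell$, $\gamma a_{\ell-1}a_\ell$, \ldots,
  $\gamma w$. Thus $N_w$ is diffeomorphic to $X\times[-2,-1]$ with a $2$-handle
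  attached to the upper face along a circle representing $\gamma w$. This
  element generates $H_1(X)$, so $N_w$ is acyclic and its boundary is a
  homology sphere. In particular it is connected.

  The boundary of $X\times[-2,-1]$ is the double of $X$, and $\partial N_w$
  arises from it by surgery on a circle. By van Kampen's theorem
  \[
    \pi_1(\partial N_w)=(\Gamma*_{\Z}\Gamma)/\ncl{\gamma w}\,,
  \]
  where the meridians are amalgamated and $\gamma w$ lies in the first factor.
  Identifying the two factors and projecting to $P$, we see that this group maps
  onto $P/\ncl{yw}$. This proves the last assertion.

  If $w=1$ in $P$, the relator kills the first factor by~\eqref{eq:weight}. It
  therefore kills the meridian, and with it the second factor. Likewise
  $\pi_1(N_w)=\Gamma/\ncl\gamma=1$. So $N_w$ is a compact contractible manifold
  of dimension at least six with simply connected boundary. By the
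  $h$-cobordism theorem it is a ball \cite[\S9]{MilH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
  Regard $\R^m\times\R$ as a subspace of $\R^{n-1}\times\R$. After an isotopy,
  $\Sigma_0$ is smooth and lies in $\{t<-3\}$. Join it to the lower face of
  $X\times[-2,-1]$ by a fixed embedded cylinder $D^m\times[0,1]$, which meets
  $\Sigma_0$ and $N_w$ only in its two end discs. Let
  $\Sigma_w=\Sigma_0\mathbin{\#}\partial N_w$ be the connected sum along this
  cylinder. Only the block $L$ has changed, so this is a block family. We take
  the words $w=w(M,u)$ from Proposition~\ref{prop:group}.

  If $M$ halts on $u$, the union of $N_w$ and the cylinder is a ball which meets
  $\Sigma_0$ in a disc of its boundary. Pushing that disc across the ball is an
  isotopy from $\Sigma_0$ to $\Sigma_w$. If $M$ does not halt on $u$, then
  $\pi_1(\Sigma_w)=\pi_1(\Sigma_0)*\pi_1(\partial N_w)$ has a nontrivial second
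  factor. By Grushko's theorem it needs more generators than $\pi_1(\Sigma_0)$,
  so the two groups are not isomorphic.
\end{proof}

\section{Lower dimensional case}\label{sec:low}

Recall that a closed orientable surface in $\R^4$ is \emph{unknotted} if it
bounds a smoothly embedded handlebody.

\begin{thm}\label{thm:low}
  There is $g_0$ such that an unknotted surface $F\subseteq\R^4$ of genus
  $g\ge g_0$ admits a universal block family. The same is true of the
  hypersurfaces
  \[
    \partial\nu(F)\subseteq\R^4\qquad\text{and}\qquad
    \partial\big((U\setminus\nu(F))\times[0,1]\big)\subseteq\R^5\,,
  \]
  where $\nu(F)$ is an open tubular neighbourhood, $U$ is a large closed ball,
  and corners are rounded.
\end{thm}

All surfaces below are oriented, and all $1$-handles respect orientations. The
\emph{group} of a surface is the fundamental group of its complement. We need
the following standard facts; see~\cite{HK,Boy,Kam}.
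\begin{enumerate}
\item[(F1)] Surgery along a $1$-handle adds one relation to the group. It
  equates the meridians at the two ends of the core, transported along the
  core.
\item[(F2)] Handles whose cores are homotopic in the complement of the surface
  give isotopic surfaces. On a connected surface with group $\Z$, every
  $1$-handle is trivial.
\item[(F3)] Every connected surface becomes unknotted after finitely many
  $1$-handle surgeries. Unknotted surfaces of equal genus are isotopic.
\end{enumerate}

Let $\mu=(b,1)\in\Gamma$. The next lemma is a case of a theorem of
Yajima~\cite{Yaj}; we include its short proof.

\begin{lem}\label{lem:wirt}
  The group $\Gamma$ has a finite presentation with mutually conjugate
  generators $s_0=\mu,s_1,\ldots,s_r$ in which every relation has the form
  $s_j=zs_iz^{-1}$.
\end{lem}

\begin{proof}
  By~\eqref{eq:weight}, $\Gamma$ is generated by finitely many conjugates
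  $s_i=z_is_0z_i^{-1}$ of $s_0=\mu$. Write each $z_i$ as a word in the $s_j$,
  and choose finitely many defining relators $\omega$ for $\Gamma$ in these
  generators. Let $\Pi$ be the group with relations $s_i=z_is_0z_i^{-1}$ and
  $s_i=\omega s_i\omega^{-1}$, for all $i$ and $\omega$. The kernel $N$ of
  $\Pi\to\Gamma$ is central, so the sequence
  \[
    H_2(\Gamma)\to N\to H_1(\Pi)\to H_1(\Gamma)
  \]
  is exact. The first group vanishes and the last map is an isomorphism of
  infinite cyclic groups. Hence $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
  Take $r+1$ round circles lying in disjoint balls of $\R^3$. The fundamental
  group of their complement, based at a point $o$, is free on meridians
  $s_0,\ldots,s_r$. Given $\ell$, form the cylinders over these circles for
  $0\le t\le\ell$, and close them by fixed standard caps in $\{t\le0\}$ and
  $\{t\ge\ell\}$. This is a trivial link of spheres, with the same free group.
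  For each relation of Lemma~\ref{lem:wirt} attach a $1$-handle which imposes
  it. All these handles can be placed in $\{t<0\}$, independently of $\ell$.
  The result is a connected surface $F_\ell$ with group $\Gamma$. Different
  values of $\ell$ are related by stretching in the direction of $t$.

  Fix a point $o'$ close to $o$. For each $a\in\Al$ choose a smooth loop
  $\lambda_a:[0,1]\to\R^3$ at $o$, constant near its ends, which avoids the
  circles and $o'$ and represents $a\in\Gamma$. For $w=a_1\ldots a_\ell$ we
  attach to $F_\ell$ one more $1$-handle, with both feet on the sphere of $s_0$
  in $\{t<0\}$. Its core runs inside $\{t\le0\}$ to $(o,0)$, follows the graphs
  of $\lambda_{a_1},\ldots,\lambda_{a_\ell}$ through consecutive slabs, turns in
  $\{t\ge\ell\}$, comes back along $\{o'\}\times[0,\ell]$ and ends in
  $\{t<0\}$. We choose the parts in $\{t\le0\}$, once and for all, so that the
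  core represents $yw$. In each slab the handle is swept out by translates of
  two small fixed discs, centred at $\lambda_a(t)$ and at $o'$. Finally we
  attach $h$ trivial handles in $\{t<0\}$. The resulting surfaces $\Sigma_w$ form
  a block family. By (F1) their groups are
  \[
    \Gamma/\ncl{[\mu,yw]}=P_w\times\Z\,,\qquad\text{where}\quad
    P_w=P/\ncl{[b,yw]}\,.
  \]

  For the empty word this group is $\Z$, by Proposition~\ref{prop:group}(a).
  Hence (F2) and (F3) show that $\Sigma_\emptyset$ is unknotted once $h$ exceeds
  an absolute constant. Increasing $h$, we reach every genus $g\ge g_0$.

  Now let $w=w(M,u)$. If $M$ halts on $u$, then $w=1$ in $\Gamma$. The core is
  then homotopic to the one in which all loops are constant, and by (F2) the
  surface $\Sigma_w$ is isotopic to $\Sigma_\emptyset$. If $M$ does not halt on
  $u$, then $P_w$ maps onto $P/\ncl{yw}\ne1$. So $P_w$ is a nontrivial perfect
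  group, and $P_w\times\Z\not\cong\Z$. The family is therefore universal, with
  $\pi$ the group of the complement.

  It remains to treat the hypersurfaces. Let $\nu_w$ be the tubular
  neighbourhood of $\Sigma_w$ of a small fixed radius. Let
  $U_w=\overline{\Ball^3(0,T)}\times[-T,|w|+T]$, with a large fixed $T$, and
  $X_w=U_w\setminus\nu_w$. After rounding corners, both $\partial\nu_w$ and
  $D_w=\partial(X_w\times[0,1])$ are block families, and (U2) for them follows
  from (U2) for $\Sigma_w$.

  The unbounded component of the complement of $\partial\nu_w$ has fundamental
  group $P_w\times\Z$, which gives (U3) for the first family. For the second we
  use $\pi=\pi_1$. The manifold $D_w$ is the double of $X_w$ along its two
  boundary components. For the unknotted surface, the fundamental group of the
  inner component maps onto $\pi_1(X_w)=\Z$ and the outer one is a sphere, so
  $\pi_1(D_w)=\Z*\Z$ is free. In general $X_w$ is a retract of $D_w$, so
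  $\pi_1(D_w)$ contains $P_w$. A free group has no nontrivial perfect subgroup,
  and (U3) follows.
\end{proof}

\end{document}
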